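\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\kx}{k^{\times}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rm}[Thm]{Remark}

\title[Cohomology of rank two Kac-Moody groups]{A short computation of the cohomology of rank two Kac-Moody groups over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Aguad\'e and Ruiz on the mod $p$ cohomology algebra of infinite Kac-Moody groups of rank two over a finite field, by identifying this algebra with a ring of invariants of a dihedral group.
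\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Tits (\cite{Tits}) attached to each Kac-Moody root datum a group functor, which provides both complex Kac-Moody groups and their discrete relatives over finite fields. For the complex groups, the mod $p$ cohomology of the classifying space has been studied by Broto and Kitchloo (\cite{BK}) and, in rank two, by Aguad\'e, Broto, Kitchloo and Saumell (\cite{ABKS}). Aguad\'e and Ruiz (\cite{AR}, Proposition 8.2 and Theorem 8.3) treated an infinite Kac-Moody group $G$ of rank two over $\F_q$, at an odd prime $p$ not dividing $q$. Their main theorem gives generators and relations for $H^*(BG;\Fp)$ when $q\equiv1\;(p)$ and $p\nmid ab(ab-4)$, where $-a$ and $-b$ are the off-diagonal entries of the Cartan matrix.

We prove their results again, under the same hypotheses, as Proposition \ref{easy} and Theorem \ref{Main}. The presentation is read off from the formula
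$$H^*(BG;\Fp)\cong\big(H^*(BT;\Fp)\otimes E(z)\big)^W$$
of Theorem \ref{closed}. Here $T$ is the maximal torus and $z$ is a class of degree one on which the Weyl group $W$ acts by the sign.

As in \cite{AR}, we use the Mayer-Vietoris sequence of $G$ as an amalgam of two parabolic subgroups. The simplification is in finding its terms, which occupies sections 3 to 7 of \cite{AR}. An orbit count on a tree shows that the unipotent subgroup is acyclic (section \ref{unipotentsec}), and this replaces the study of sums of roots and of free product decompositions. One double coset formula gives the cohomology of the parabolic subgroups (section \ref{parabolicsec}), so the Levi subgroups need not be classified and do not even occur in the proof of the main theorem. Finally, averaging identifies the Mayer-Vietoris cokernel with the anti-invariants of $W$, which we obtain together with the invariants from one explicit basis (section \ref{Weylsec}). We need no classification of $p$-adic representations, no Poincar\'e series and no separate computations for the cases of the theorem. In fact, the two parameters which distinguish these cases can always be normalized to $1$.

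\begin{Rm}
Besides the Mayer-Vietoris sequence, we take from \cite{AR} the way of splitting it multiplicatively, the elements $\alpha,\alpha',J,J'$ and the derivation $\delta$. The idea of letting the unipotent subgroup act on the opposite building goes back to Tits (\cite{TitsAmalgam}; compare the proof of Nagao's theorem in \cite{Serre}). Foley (\cite{Foley}) uses this action, the known structure of its stabilizers and homotopy colimit decompositions to prove acyclicity in every rank. Section \ref{unipotentsec} is an elementary version of his result for trees. The transfer argument is an instance of the Cartan-Eilenberg method of stable elements. For finite reflection groups in characteristic zero, invariant differential forms were described by Solomon (\cite{Solomon}) and anti-invariant ones by Shepler and Terao (\cite{Shepler}, \cite{ST}). Our proofs assume neither these results nor any result of \cite{AR} or \cite{Foley}.
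\end{Rm}

\section{Kac-Moody groups of rank two}\label{prelim}

The following notation is in force in the whole paper.

\begin{enumerate}
\item $k$ is a field with $q$ elements, $\ell$ is its characteristic, and $p\ne\ell$ is an odd prime.
\item $A=\left(\begin{smallmatrix}2&-a\\-b&2\end{smallmatrix}\right)$ for positive integers $a,b$ with $ab\ge4$, and $\kappa=ab(ab-4)$.
\item $\Lambda$ is a lattice of rank two, and $\alpha_1,\alpha_2\in\Lambda$, $h_1,h_2\in\Hom(\Lambda,\Z)$ are any elements with $\langle h_i,\alpha_j\rangle=A_{ij}$.
\item $G$ is the value at $k$ of the Tits functor of these data, and $T=\Hom(\Lambda,\kx)$ is its maximal torus.
\item $W=\langle\omega_1,\omega_2\mid\omega_1^2=\omega_2^2=1\rangle$ acts on $\Lambda$, and hence on $T$, by $\omega_i\chi=\chi-\langle h_i,\chi\rangle\alpha_i$.
\item $H^*(K)$ stands for $H^*(BK;\Fp)$, and the group $K$ is \emph{acyclic} if $H^*(K)=\Fp$. Exterior algebras are denoted by $E(\;)$. The subscript of a generator of a cohomology algebra is its degree.
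\end{enumerate}

All we need to know about $G$ is part of the basic theory of its twin $BN$-pair (\cite{Tits}; \cite{Remy}; \cite{AB}, chapter 8). There is a subgroup $N$ with $N/T=W$, which acts on $T$ by conjugation as in (5). The real roots form a $W$-set $\Phi=\Phi^+\sqcup-\Phi^+$, and the simple roots $r_1,r_2\in\Phi^+$ satisfy $\omega_ir_i=-r_i$. Each $r\in\Phi$ has a root group $U_r\cong(k,+)$, normalized by $T$, and $wU_rw^{-1}=U_{wr}$ for $w\in W$. Let $U^\pm$ be generated by the $U_r$ with $\pm r\in\Phi^+$. Then:

\begin{enumerate}
\item[(K1)] Each of the subgroups $B^\pm=T\ltimes U^\pm$ forms with $N$ a $BN$-pair with Weyl group $W$. We write $P_i^\pm=B^\pm\sqcup B^\pm\omega_iB^\pm$ for the parabolic subgroups.
\item[(K2)] $U_{\pm r_i}$ acts simply transitively on the set of cosets in $P_i^\pm/B^\pm$ other than $B^\pm$. In particular, $[P_i^\pm:B^\pm]=q+1$.
\item[(K3)] $G=\bigsqcup_{w\in W}U^+wB^-$ (Birkhoff decomposition), and $U^+\cap B^-=1$.
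\end{enumerate}

We drop the superscript $+$ from now on. As for any $BN$-pair with infinite dihedral Weyl group, the graph with edges $G/B$ and vertices $G/P_1\sqcup G/P_2$ is a tree and $G=P_1*_BP_2$ (\cite{Serre}, II.1.7 and I.4.1). The same holds for the negative sign.

One more fact will be used, and only when $q\equiv-1\;(p)$.

\begin{enumerate}
\item[(K4)] (Levi decomposition, \cite{Remy}, 6.2.) $P_i=L_i\ltimes V_i$, where $V_i\subset U$ is generated by conjugates of root groups and $L_i=T\,\phi_i(SL_2(k))$. The homomorphism $\phi_i\colon SL_2(k)\to G$ has central kernel, and under it conjugation by $t\in T$ corresponds to conjugation by $\operatorname{diag}(t(\alpha_i),1)\in GL_2(k)$.
\end{enumerate}

\section{The unipotent subgroup and the opposite tree}\label{unipotentsec}

In this section we reduce the cohomology of $B$ to that of $T$.

\begin{Prop}\label{acyclic}
Every subgroup $V\subset U$ generated by elements of order $\ell$ is acyclic. In particular, $U$ is acyclic and restriction $H^*(B)\to H^*(T)$ is an isomorphism.
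\end{Prop}

\begin{proof}
Let $U$ act on the tree $X$ with edges $G/B^-$. We claim that all vertex and edge stabilizers are finite $\ell$-groups. The edges $wB^-$, $w\in W$, form a line $\Sigma$, which by (K3) contains exactly one edge of each $U$-orbit. So it is enough to consider the vertices and edges of $\Sigma$.

Let $o=wP_i^-$ be a vertex of $\Sigma$, lying between the edges $e=wB^-$ and $e'=w\omega_iB^-$. Exchanging $w$ and $w\omega_i$ if necessary, we may assume that $-wr_i\in\Phi^+$. Then $wU_{-r_i}w^{-1}$ is a subgroup of $U$. It fixes $e$ and, by (K2), it is transitive on the other $q$ edges at $o$. Since no element of $U$ takes $e$ to $e'$, the orbits of $e$ and $e'$ under $\Stab_U(o)$ have sizes $1$ and $q$. Thus
$$|\Stab_U(e)|=|\Stab_U(o)|=q\,|\Stab_U(e')|.$$
The edge $B^-$ has trivial stabilizer by (K3), and the claim follows by walking along $\Sigma$.

A permutation module whose stabilizers are finite of order prime to $p$ is projective. Hence the chain complex
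$$0\to C_1(X;\Fp)\to C_0(X;\Fp)\to\Fp\to0$$
is a projective resolution over $\Fp[V]$, and $H^n(V)=0$ for $n\ge2$. Also $H^1(V)=\Hom(V,\Fp)=0$, since the generators of $V$ have order $\ell$. The statement about $B$ follows from the spectral sequence of the split extension $B=T\ltimes U$.
\end{proof}

\section{The parabolic subgroups and the transfer}\label{parabolicsec}

The next proposition covers every case except $q\equiv-1\;(p)$.

\begin{Prop}\label{transfer}
If $p\nmid q+1$, restriction is an isomorphism $H^*(P_i)\to H^*(T)^{\omega_i}$.
\end{Prop}

\begin{proof}
Restriction to $T$ is injective by \ref{acyclic}, because $[P_i:B]=q+1$ is prime to $p$. Its image is fixed by $\omega_i$, which is represented by an element of $P_i$.

Conversely, let $s\in H^*(T)^{\omega_i}$ and let $\xi\in H^*(B)$ be the class with $\xi|_T=s$. By (K2), the group $K=T\ltimes U_{r_i}$ has two orbits on $P_i/B$: that of $B$, with stabilizer $K$, and that of $\omega_iB$, with stabilizer $T$. The double coset formula (\cite{Brown}, III.9.5) gives
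$$(\tr_B^{P_i}\xi)|_K=\xi|_K+\tr_T^K(\omega_is)=\xi|_K+\tr_T^K(\xi|_T)=(1+q)\,\xi|_K.$$
So $s$ is the restriction of $(1+q)^{-1}\tr_B^{P_i}\xi$.
\end{proof}

The remaining case, which is not needed for the main theorem, reduces to $SL_2(k)$.

\begin{Prop}\label{minusone}
If $p\mid q+1$, then $H^*(P_i)\cong\Fp[x_4]\otimes E(y_3)$.
\end{Prop}

\begin{proof}
A theorem of Swan (\cite{Swan}) says that a finite group $K$ with an abelian Sylow $p$-subgroup $C$ has $H^*(K)=H^*(C)^{N_K(C)}$. The groups $SL_2(k)$ and $GL_2(k)$ share a cyclic Sylow $p$-subgroup $C\subset\F_{q^2}^\times$, on which both normalizers act as $\{\pm1\}$. Hence both have cohomology $H^*(C)^{\{\pm1\}}=\Fp[x_4]\otimes E(y_3)$, and $GL_2(k)$ acts trivially on $H^*(SL_2(k))$. Now $V_i$ is acyclic by \ref{acyclic}, while $T$ and $\ker\phi_i$ have order prime to $p$. By (K4),
$$H^*(P_i)\cong H^*(L_i)\cong H^*(SL_2(k))^T=H^*(SL_2(k)).$$
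\end{proof}

\section{Invariants and anti-invariants of the Weyl group}\label{Weylsec}

In this section we assume that $q\equiv1\;(p)$ and $p\nmid\kappa$. We write
$$S=H^*(T),\qquad S^-=\{s\in S\mid\omega_1s=\omega_2s=-s\}.$$

The algebra $H^*(\kx)$ has an exterior generator in $\Hom(\kx,\Fp)$ and a polynomial generator which comes from $H^2(\kx;\Z)=\Hom(\kx,\Q/\Z)$. An element $\chi\in\Lambda$ is a homomorphism $T\to\kx$, and the pull-backs of the two generators depend additively and equivariantly on $\chi$. By the K\"unneth theorem, $S$ is therefore the tensor product of the symmetric algebra on a copy of $\Lambda/p\Lambda$ in degree two and the exterior algebra on a copy in degree one, as an algebra with $W$-action. Let $d$ be the graded derivation which maps the first copy identically to the second and kills the second. Let $\delta$ be the one which maps the second to the first and kills the first. Both commute with $W$.

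Since $\det A=4-ab$ is prime to $p$, the elements $\alpha_1,\alpha_2$ form a basis of $\Lambda/p\Lambda$. In this basis
$$\omega_1=\begin{pmatrix}-1&a\\0&1\end{pmatrix},\qquad\omega_2=\begin{pmatrix}1&0\\b&-1\end{pmatrix},$$
so $\tau=\omega_1\omega_2$ has characteristic polynomial $X^2-(ab-2)X+1$, with discriminant $\kappa$. Let $\theta,\theta^{-1}\in\F_{p^2}$ be its roots and let $m$ be their multiplicative order. Put $F=\Fp(\theta)$ and $\epsilon=\theta-\theta^{-1}$, so that $\epsilon^2=\kappa\ne0$. Then $m\ge3$, and $p\equiv\pm1\;(m)$ because $\theta^p=\theta^{\pm1}$. The image $D$ of $W$ in $GL(\Lambda/p\Lambda)$ is dihedral of order $2m$, which is prime to $p$.

\begin{Lem}\label{average}
$S=S^-\oplus(S^{\omega_1}+S^{\omega_2})$.
\end{Lem}

\begin{proof}
The operator $\pi=\frac1{2m}\sum_{w\in D}\det(w)\,w$ is a projection onto $S^-$. It kills $S^{\omega_i}$, since $\pi\omega_i=-\pi$. On the other hand, $s+\omega_is\in S^{\omega_i}$ for every $s\in S$. So, modulo $S^{\omega_1}+S^{\omega_2}$, we have $ws\equiv\det(w)s$ by induction on the length of $w$, and therefore $\pi s\equiv s$. Hence $\ker\pi=S^{\omega_1}+S^{\omega_2}$.
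\end{proof}

Take a nonzero vector of $\Lambda/p\Lambda$ fixed by $\omega_1$, in degree two, and write it over $F$ as $v+v'$ with $\tau v=\theta v$ and $\tau v'=\theta^{-1}v'$. As $\omega_1\tau\omega_1=\tau^{-1}$, the reflection $\omega_1$ exchanges the two eigenlines. It therefore exchanges $v$ and $v'$, and both are nonzero. With $u=dv$ and $u'=dv'$ we have $F\otimes S=F[v,v']\otimes E(u,u')$. Consider the elements
\begin{align*}
f&=vv', & g&=v^m+v'^m,\\
df&=v'u+vu', & dg&=m(v^{m-1}u+v'^{m-1}u'),\\
\alpha&=\epsilon\,uu', & J'&=\epsilon m(v'^{m-1}u'-v^{m-1}u),\\
\alpha'&=\delta\alpha=\epsilon(vu'-v'u), & J&=\delta J'=\epsilon m(v'^m-v^m).
\end{align*}
All of them belong to $S$. Indeed, if $F\ne\Fp$, the nontrivial automorphism of $F$ also exchanges the eigenlines and fixes $v+v'$. So it exchanges $v$ with $v'$ and $u$ with $u'$. Since it sends $\epsilon$ to $-\epsilon$, it fixes the eight elements.

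\begin{Prop}\label{invariants}
$R=\Fp[f,g]$ is a polynomial algebra, $S^W=R\otimes E(df,dg)$, and $S^-$ is a free $R$-module with basis $\alpha,\alpha',J',J$. Moreover,
\begin{align*}
df\cdot\alpha&=0, & dg\cdot\alpha&=0,\\
df\cdot\alpha'&=2f\alpha, & dg\cdot\alpha'&=mg\alpha,\\
df\cdot J'&=mg\alpha, & dg\cdot J'&=2m^2f^{m-1}\alpha,\\
df\cdot J&=2fJ'-mg\alpha', & dg\cdot J&=mgJ'-2m^2f^{m-1}\alpha'.
\end{align*}
\end{Prop}

\begin{proof}
We may extend scalars to $F$. The polynomials $f,g$ are coprime, so they form a regular sequence. Hence they are algebraically independent, and $F[v,v']$ is free over $F[f,g]$ on any homogeneous lift of a basis of $F[v,v']/(vv',v^m+v'^m)$. We take
$$1,\qquad\eta=v'^m-v^m,\qquad v^j,\ v'^j\quad(0<j<m).$$
Multiplying these by $1,u,u',uu'$ gives a basis of $F\otimes S$ over $F[f,g]$ made of eigenvectors of $\tau$. As $f$ and $g$ are $W$-invariant, $(F\otimes S)^\tau$ is free on the basis elements of eigenvalue $1$, which are
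$$1,\ \eta uu';\qquad\eta,\ uu';\qquad v'u,\ vu';\qquad v^{m-1}u,\ v'^{m-1}u'.$$
The invariants and the anti-invariants of $W$ are the two eigenspaces of $\omega_1$ on this module. Now $\omega_1$ fixes the first pair, negates the second, and exchanges the members of each of the last two pairs. We replace these last two pairs by their sums and differences. Up to nonzero scalars, we get the basis $1,\,df,\,dg,\,df\,dg=m\eta uu'$ of the invariants and the basis $\alpha,\alpha',J',J$ of the anti-invariants.

The first and third rows of the table follow at once from $u^2=u'^2=0$ and $u'u=-uu'$. Applying $\delta$ to them gives the second and fourth rows, because $\delta f=\delta g=0$, $\delta df=2f$ and $\delta dg=mg$.
\end{proof}

\section{The cohomology algebra of $BG$}\label{mainsec}

By \ref{acyclic}, the Mayer-Vietoris sequence of $G=P_1*_BP_2$ (\cite{Brown}, VII.9) reads
$$\cdots\to H^{n-1}(T)\xrightarrow{\Delta}H^n(G)\to H^n(P_1)\oplus H^n(P_2)\to H^n(T)\to\cdots$$
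It is a sequence of $H^*(G)$-modules, since it is obtained by applying $\operatorname{Ext}^*_{\Fp[G]}(-,\Fp)$ to the augmented chain complex of the tree of the amalgam. Thus, with the appropriate sign for $\Delta$ in each degree,
\begin{equation}\label{linear}
x\,\Delta(s)=\Delta(x|_T\,s)\qquad\text{for }x\in H^*(G),\ s\in H^*(T).\tag{$*$}
\end{equation}

We begin with the case $q\not\equiv1\;(p)$.

\begin{Prop}[\cite{AR}, Proposition 8.2]\label{easy}
The group $G$ is acyclic if $q\not\equiv\pm1\;(p)$. If $q\equiv-1\;(p)$, then $H^*(G)$ is the fibre product over $\Fp$ of two copies of the augmented algebra $\Fp[x_4]\otimes E(y_3)$.
\end{Prop}

\begin{proof}
In both cases $T$ is acyclic, so $H^*(G)$ is the fibre product of $H^*(P_1)$ and $H^*(P_2)$ over $\Fp$. These algebras are given by \ref{transfer} and \ref{minusone}.
\end{proof}

For $q\equiv1\;(p)$ we use the notation of section \ref{Weylsec}. Let $z$ be an exterior generator of degree one with $\omega_1z=\omega_2z=-z$.

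\begin{Thm}\label{closed}
If $q\equiv1\;(p)$ and $p\nmid ab(ab-4)$, there is an isomorphism of graded algebras
$$H^*(G)\cong(S\otimes E(z))^W=S^W\oplus S^-z.$$
\end{Thm}

\begin{proof}
As $p$ is odd, $p\nmid q+1$. By \ref{transfer}, the last map displayed in the Mayer-Vietoris sequence is the difference map $S^{\omega_1}\oplus S^{\omega_2}\to S$. Its kernel is $S^W$, and by \ref{average} its image is a complement of $S^-$. We get an exact sequence
$$0\to S^-\xrightarrow{\Delta}H^*(G)\xrightarrow{\operatorname{res}}S^W\to0,$$
in which $\Delta$ raises degrees by one. By \ref{invariants}, $S^W$ is a free graded commutative algebra, so restriction has a section $\sigma$ which is a map of algebras. For $s\in S^W$ and $t,t'\in S^-$, formula \eqref{linear} gives
$$\sigma(s)\Delta(t)=\Delta(st),\qquad\Delta(t')\Delta(t)=\Delta(\Delta(t')|_T\,t)=0.$$
Both algebras in the statement are graded commutative, so the bijection $s+tz\mapsto\sigma(s)+\Delta(t)$ is multiplicative.
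\end{proof}

The theorem of Aguad\'e and Ruiz now follows by naming the generators. Recall that $m$ is the order of the roots of $X^2-(ab-2)X+1$ in $\F_{p^2}$.

\begin{Thm}[\cite{AR}, Theorem 8.3]\label{Main}
Suppose that $q\equiv1\;(p)$ and that $p$ does not divide $\kappa=ab(ab-4)$. Put
$$(\lambda,\mu)=\begin{cases}
(1,1)&\text{if }p\equiv1\;(m),\\
(\kappa,\kappa)&\text{if }p\equiv-1\;(m)\text{ and $m$ is even},\\
(\kappa,-1)&\text{if }p\equiv-1\;(m)\text{ and $m$ is odd}.
\end{cases}$$
Then $H^*(BG;\Fp)$ contains $S^W=\Fp[x_4,x_{2m}]\otimes E(y_3,y_{2m-1})$ as a subalgebra, where $y_3=dx_4$ and $y_{2m-1}=dx_{2m}$. As an $S^W$-module it is presented by generators $1,\alpha_3,\alpha_4,J_{2m},J_{2m+1}$ and relations
\begin{align*}
y_3\alpha_3&=0, & y_{2m-1}\alpha_3&=0,\\
y_3\alpha_4&=2x_4\alpha_3, & y_{2m-1}\alpha_4&=mx_{2m}\alpha_3,\\
y_3J_{2m}&=m\lambda x_{2m}\alpha_3, & y_{2m-1}J_{2m}&=2m^2\mu x_4^{m-1}\alpha_3,
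\end{align*}
\begin{align*}
y_3J_{2m+1}&=2x_4J_{2m}-m\lambda x_{2m}\alpha_4,\\
y_{2m-1}J_{2m+1}&=mx_{2m}J_{2m}-2m^2\mu x_4^{m-1}\alpha_4.
\end{align*}
All products among $\alpha_3,\alpha_4,J_{2m},J_{2m+1}$ are zero, and this determines the algebra structure.
\end{Thm}

\begin{proof}
Identify $H^*(G)$ with $S^W\oplus S^-z$. For $c_1,c_2,c_3\in\Fp^\times$, set
\begin{gather*}
x_4=c_1f,\qquad x_{2m}=c_2g,\\
\alpha_3=\alpha z,\qquad\alpha_4=\alpha'z,\qquad J_{2m}=c_3J'z,\qquad J_{2m+1}=c_3Jz.
\end{gather*}
Products among the last four elements vanish because $z^2=0$. The table in \ref{invariants} turns into the eight relations of the statement, with
$$\lambda=c_1c_3/c_2,\qquad\mu=\lambda\,c_2^2/c_1^m.$$
The three required pairs $(\lambda,\mu)$ are obtained by taking $(c_1,c_2,c_3)$ equal to $(1,1,1)$, to $(1,1,\kappa)$ and to $(-\kappa,c,-c)$ with $c=(-\kappa)^{(m-1)/2}$, respectively.

It remains to see that there are no further relations. The generator $1$ spans the free summand $S^W$. Let $M$ be the $S^W$-module presented by the other four generators and the eight relations. The relations show that the $R$-span of these generators is stable under $y_3$ and $y_{2m-1}$, so it is all of $M$. By \ref{invariants}, the natural map $M\to S^-z$ takes the four generators to an $R$-basis. It is therefore an isomorphism.
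\end{proof}

\begin{Rm}
The proof also gives the relations for the particular generators chosen in \cite{AR}, Proposition 5.3. For $p\equiv1\;(m)$ these are $ww'$ and $w^m+w'^m$, where $w,w'$ are eigenvectors of $\tau$ exchanged by a generating reflection, say $\omega_1$. For $p\equiv-1\;(m)$ the first is multiplied by $-\theta^{-1}$ and, if $m$ is odd, the second is divided by $\epsilon$. Since $\{w,w'\}=\{\gamma v,\gamma v'\}$ for a scalar $\gamma$, the ratio $c_2^2/c_1^m$ equals $1$, $1$ and $-1/\kappa$ in the three cases. This is the required value of $\mu/\lambda$, and $c_3=\lambda c_2/c_1$ completes the choice.

On the other hand, $c_1=c_2=c_3=1$ is allowed in every case. Hence the presentation always holds with $\lambda=\mu=1$ for suitable generators, and the algebra $H^*(BG;\Fp)$ in Theorem \ref{Main} depends only on $p$ and $m$.
\end{Rm}

\end{document}
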